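\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\law}{\operatorname{law}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Acceleration of Wasserstein Gradient Flows]{The Optimal Convergence Rate for Accelerated Wasserstein Gradient Flow Schemes}
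\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a Wasserstein gradient flow can be computed when no regularity of the flow is assumed. The energy is the sum of a convex part with $L$-Lipschitz gradient, treated explicitly, and a possibly nonsmooth part, such as an entropy or a density constraint, that is convex along generalized geodesics and is treated by JKO steps. We show that a two-step scheme with momentum is stable for every time step $h$ and has error $O(h+Lh^2)$, uniformly in time and in the dimension. The bound extends to semiconvex energies on finite time intervals. We then prove a matching lower bound: for convex energies and initial slope at most $G$, the best worst-case error at time $T$ of any algorithm with $n$ gradient evaluations and JKO steps is of order $GT\min\{1,1/n+LT/n^2\}$. The lower bound also holds for randomized algorithms with bounded queries. Thus convexity alone never guarantees an asymptotic order above one, but it does guarantee a second-order rate in the stiff regime $n\le LT$. The same scheme reaches equilibrium at Nesterov's accelerated rates, with diffusion included.
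\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The gradient flow of an energy $\phi:\PP_2(\R^d)\to\R\cup\{+\infty\}$ in the Wasserstein distance is the continuity equation
\begin{equation}\label{flow}
\partial_t\mu=\nabla\cdot\Bigl(\mu\,\nabla\frac{\delta\phi}{\delta\mu}\Bigr),\qquad \mu(0)=\rho_0 .
\end{equation}
Examples include the Fokker--Planck, porous medium and aggregation-diffusion equations, and models of congested motion. If $\phi$ is $\lambda$-convex along generalized geodesics, the JKO scheme \cite{JKO} approximates \eqref{flow} to first order in the time step \cite{AGS}. This estimate is robust: its constant involves only $\lambda$, the time horizon and the initial slope $|\partial\phi|(\rho_0)$.

Chu and Jacobs \cite{CJ} recently proved a second-order rate for a trapezoidal scheme in Lagrangian coordinates. They assume that the lifted energy has an $L$-Lipschitz gradient, that the time step is at most $1/L$, and that the exact trajectory is $C^{2,1}$ in time. For energies that are only $\lambda$-convex and differentiable, they obtain first order. Flows with free boundaries, constraints or stiff forces need not have useful bounds on their time derivatives, so it is natural to ask:
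\begin{center}
\emph{How much acceleration can be guaranteed from convexity alone?}
\end{center}

We answer this question up to a universal constant. Write
\[
\phi=\cE+\cH ,
\]
where $\cE$ has an $L$-Lipschitz gradient that can be evaluated, and $\cH$ is a possibly nonsmooth energy whose JKO step
\[
J_\tau\zeta:=\operatorname*{arg\,min}_{\rho\in\PP_2(\R^d)}\Bigl\{\cH(\rho)+\frac1{2\tau}W_2^2(\rho,\zeta)\Bigr\}
\]
can be computed. The choice $\cE=0$ describes fully implicit methods, and $\cH=0$ describes explicit ones. Ordinary forward--backward splitting is stable only for steps of order $1/L$, so it needs about $LT$ steps to reach time $T$.

Our scheme adds momentum. Set $\rho_{-1}=\rho_0$, let $\pi_n$ be any optimal plan between $\rho_n$ and $\rho_{n-1}$, and define
\begin{equation}\label{scheme}
\begin{cases}
\nu_n=\bigl((x,y)\mapsto x+\beta(x-y)\bigr)_\#\pi_n,\\[2pt]
\rho_{n+1}=J_\tau\Bigl[\bigl(\Id-\tau\nabla_{\mathbf W}\cE(\nu_n,\cdot)\bigr)_\#\nu_n\Bigr].
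\end{cases}
\end{equation}
To advance the flow by time $h$ at each step, we take
\begin{equation}\label{parameters}
\tau=\frac{h}{2+Lh},\qquad \beta=\frac{1+Lh}{2+Lh}.
\end{equation}
In a Hilbert space, with $Y_n=X_n+\beta(X_n-X_{n-1})$, this recursion reads
\[
\frac{X_{n+1}-X_n}{h}+(h+Lh^2)\,\frac{X_{n+1}-2X_n+X_{n-1}}{h^2}\in-\nabla\cE(Y_n)-\partial\cH(X_{n+1}).
\]
It is a gradient flow with a small inertia $h+Lh^2$. We prove that the error is of the order of this inertia, although the exact flow may have no second derivative, and that no algorithm does better.

\subsection{Background and previous results}

The first-order rate of the implicit Euler scheme for nonsmooth convex energies is proved in \cite{Rulla,NSV} for Hilbert spaces and in \cite{AGS} for the Wasserstein space. Formally higher-order variants of the JKO scheme were proposed in \cite{LT,MP,GNT,HEG}. Under convexity alone, Matthes and Plazotta \cite{MP} prove order $1/2$ for their BDF2 scheme, and Chu and Jacobs \cite{CJ} prove order one for their trapezoidal scheme. The latter result requires semiconvexity of the Lagrangian lift, which fails for internal energies. The first line of \eqref{scheme} is one of the geodesic extrapolations considered by Gallou\"et, Natale and Todeschi \cite{GNT}.

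Explicit methods that go beyond the parabolic step restriction are classical. They include the Du Fort--Frankel scheme \cite{DF}, whose error also has the form $Lh^2$, and Runge--Kutta--Chebyshev methods \cite{HS}. Their stability theory is mainly linear or perturbative; see \cite{EVVZ}. Scieur, Roulet, Bach and d'Aspremont \cite{SRBA} interpreted Nesterov's method as a two-step integrator of the gradient flow with a large step. Kovachki and Stuart \cite{KS} proved that methods with fixed momentum approximate a rescaled gradient flow, with constants that depend on the momentum and on derivatives of the energy. In a Hilbert space, one can reach our upper bound up to a logarithm by solving each implicit Euler step with an inner accelerated iteration. We do not know of an earlier estimate without this logarithm, or of a matching lower bound, even in Euclidean space.

Momentum in the Wasserstein space has been analyzed mostly in continuous time \cite{TM,WL,CLTW}; see also \cite{CCT} for damped Euler equations. Accelerated discrete rates are available when the energy is convex along all transport maps \cite{Tanaka}, a condition that excludes the entropy in dimension $d\ge2$. For the entropy plus a potential, the case $\beta=0$ of \eqref{scheme} is the Wasserstein proximal gradient algorithm \cite{Wibisono}. Salim, Korba and Luise \cite{SKL} proved the unaccelerated rates for it.

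Lower bounds for smooth, nonstiff differential equations are well understood \cite{Kacewicz}, and there randomization gains half an order \cite{HM}. Our lower bound uses tools from convex optimization: Nemirovski's maximum of affine functions \cite{NY}, its smoothing \cite{GN}, and random hidden directions \cite{WS}. The new ingredient is a construction that makes the \emph{trajectory} hard to compute.

\subsection{Main results}

The lift of an energy and convexity along generalized geodesics are recalled in Section \ref{sec:prelim}.

\begin{assumption}\label{ass}
The energy is $\phi=\cE+\cH$, where:
\begin{enumerate}
\item the lift of $\cE:\PP_2(\R^d)\to\R$ is Fr\'echet differentiable and $\lambda$-convex for some $\lambda\in\R$, and its gradient is $L$-Lipschitz;
\item $\cH:\PP_2(\R^d)\to\R\cup\{+\infty\}$ is proper, lower semicontinuous, and convex along generalized geodesics.
\end{enumerate}
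\end{assumption}

This covers $\partial_t\mu=\Delta\mu^m+\nabla\cdot(\mu\nabla(V+W*\mu))$ for all $m\ge1$ and all potentials with Lipschitz gradients (Example \ref{ex}). Throughout, $C$, $c$ and $c_0$ denote positive universal constants. In particular, they do not depend on the dimension.

\begin{theorem}[$O(h+Lh^2)$ Convergence: Theorem \ref{thm:general}]\label{thm:upper}
Let Assumption \ref{ass} hold, let $|\partial\phi|(\rho_0)<\infty$, and set $\kappa=\max\{0,-\lambda\}$. If $h>0$ satisfies $\kappa(2h+Lh^2)\le c_0$, then the scheme \eqref{scheme}--\eqref{parameters} satisfies
\[
W_2\bigl(\rho_n,\mu(nh)\bigr)\le C\,e^{C\kappa nh}\,(h+Lh^2)\,|\partial\phi|(\rho_0)\qquad\text{for all }n\ge0 .
\]
In particular, if $\lambda\ge0$, the bound holds for every $h>0$ and is uniform in time.
\end{theorem}

To state the converse, we specify what an algorithm may do. A \emph{query} consists of a measure $\nu$ and a step $\tau>0$. Its answer consists of
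\[
\cE(\nu),\qquad \nabla_{\mathbf W}\cE(\nu,\cdot),\qquad J_\tau\nu,\qquad \cH(J_\tau\nu).
\]
An algorithm chooses its queries adaptively and then outputs a measure $\hat\rho$. All other operations, including optimal transport, are free. One step of \eqref{scheme} uses two queries.

\begin{theorem}[Optimality: Section \ref{sec:lower}]\label{thm:lower}
Let $n\ge1$, $L\ge0$ and $G,T>0$. There is a dimension $d$ with the following property. For every deterministic algorithm with $n$ queries, there is an energy on $\PP_2(\R^d)$ that satisfies Assumption \ref{ass} with $\lambda=0$ and $|\partial\phi|(\rho_0)\le G$, where $\rho_0=\delta_0$, and for which
\begin{equation}\label{minimax}
W_2\bigl(\hat\rho,\mu(T)\bigr)\ge c\,GT\min\Bigl\{1,\ \frac1n+\frac{LT}{n^2}\Bigr\}.
\end{equation}
The same bound holds in expectation for randomized algorithms whose queried measures have means in a given ball. In that case $d$ also depends on the radius of the ball.
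\end{theorem}

The output $\hat\rho=\rho_0$ has error at most $GT$. Hence Theorem \ref{thm:upper} shows that \eqref{minimax} is attained up to a constant. Equivalently, the number of steps needed to compute the flow with error $\varepsilon GT$, for small $\varepsilon$, is of order
\[
\frac1\varepsilon+\sqrt{\frac{LT}{\varepsilon}} .
\]
For $\cE=0$, this says that the JKO scheme is optimal among all algorithms. For deterministic algorithms, the first-order barrier is already present in dimension two, for smooth energies of condition number three (Proposition \ref{prop:plane}). Thus the first-order estimate of \cite{CJ} cannot be improved by changing the scheme, and a second-order guarantee needs some hypothesis beyond a Lipschitz gradient. When $LT$ is large compared with $1/\varepsilon$, the scheme \eqref{scheme} replaces the $LT$ steps of forward--backward splitting by $\sqrt{LT/\varepsilon}$ steps.

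The scheme also has a decreasing modified energy, and it attains the rates of Nesterov \cite{Nesterov} and of Beck and Teboulle \cite{BT}.

\begin{theorem}[Stability and Accelerated Decay: Lemma \ref{lem:energy}, Section \ref{sec:decay}]\label{thm:decay}
Let Assumption \ref{ass} hold, with $\phi(\rho_0)<\infty$, $L\tau\le1$ and $\lambda\tau<1$.
\begin{enumerate}
\item If $(1-\lambda\tau)\beta^2\le1$, as is the case in Theorem \ref{thm:upper}, then $\phi(\rho_n)+\frac1{2\tau}W_2^2(\rho_n,\rho_{n-1})$ is nonincreasing in $n$.
\item If $\lambda\ge0$, $\rho_*$ minimizes $\phi$, and $\beta=\frac{n-1}{n+2}$ is used at step $n\ge1$, then
\[
\phi(\rho_n)-\phi(\rho_*)\le\frac{2\,W_2^2(\rho_0,\rho_*)}{\tau(n+1)^2}\qquad(n\ge1).
\]
\item If $\lambda>0$, $\rho_*$ minimizes $\phi$, and $\beta=\frac{1-\sqrt{\lambda\tau}}{1+\sqrt{\lambda\tau}}$, then
\[
\phi(\rho_n)-\phi(\rho_*)\le\bigl(1-\sqrt{\lambda\tau}\bigr)^n\Bigl(\phi(\rho_0)-\phi(\rho_*)+\frac\lambda2W_2^2(\rho_0,\rho_*)\Bigr).
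\]
\end{enumerate}
\end{theorem}

For the relative entropy with respect to $e^{-V}$, with $\lambda\le D^2V\le L$, part (3) replaces the factor $L/\lambda$ in the iteration count of \cite{SKL} by $\sqrt{L/\lambda}$. To our knowledge, these accelerated rates were not previously known for schemes built from JKO steps of an entropy.

\smallskip
The proofs of the upper bounds use only distances. The nonnegative curvature of the Wasserstein space controls the extrapolation, and generalized geodesics control the JKO step. These two facts use different couplings, but together they give a discrete evolution variational inequality (EVI) of second order in $n$.

This inequality contains $W_2^2(\rho_{n-1},\cdot)$ with a negative sign, so it cannot be compared directly with the EVI of the exact flow. We test it against a geometric average of \emph{future} values of the flow. The average cancels the memory of the scheme exactly. A direct estimate of the remaining terms gives only the square root of the desired error. To get the optimal rate, we show that all first-order terms telescope.

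Our results count queries; they do not address the spatial discretization or the cost of computing the plan $\pi_n$. As usual in dimension-free complexity bounds, the dimension in Theorem \ref{thm:lower} grows with $n$.

\smallskip
Section \ref{sec:prelim} collects known facts. Section \ref{sec:scheme} proves the one-step inequalities. Sections \ref{sec:conv}, \ref{sec:decay} and \ref{sec:lower} treat convergence to the flow, decay to equilibrium, and lower bounds, respectively.

\section{Preliminaries on Lifts and Gradient Flows}\label{sec:prelim}

\subsection{Notation}

Let $\HH=L^2((0,1);\R^d)$, with norm $\|\cdot\|$. We regard its elements as random variables, and call a pair $(X,Y)$ \emph{optimal} if $\|X-Y\|=W_2(\law X,\law Y)$. Every joint law with finite second moments is realized on $(0,1)$. By the gluing lemma, we may therefore prescribe the joint laws of several pairs, provided that the pairs form a tree.

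The \emph{lift} of $\cE$ is $\cE^\#(X)=\cE(\law X)$. Under Assumption \ref{ass}, its gradient has the form
\[
\nabla\cE^\#(X)=\nabla_{\mathbf W}\cE(\law X,X),
\]
where the Wasserstein gradient $\nabla_{\mathbf W}\cE(\nu,\cdot)\in L^2(\nu;\R^d)$ depends only on $\nu$; see \cite[Chapter 5]{CD} and \cite{GT}. We write $D(\phi)=\{\phi<\infty\}$, and
\[
|\partial\phi|(\rho)=\limsup_{\sigma\to\rho}\frac{(\phi(\rho)-\phi(\sigma))_+}{W_2(\rho,\sigma)}
\]
is the slope at $\rho\in D(\phi)$. A finite slope is understood to include the condition $\rho\in D(\phi)$.

\subsection{Convexity and the EVI}

\begin{definition}[Convexity along Generalized Geodesics]
The energy $\cH$ is convex along generalized geodesics if the following holds. For all $\zeta\in\PP_2(\R^d)$ and $\sigma_0,\sigma_1\in D(\cH)$, there are $Z,U_0,U_1\in\HH$ with these laws such that $(Z,U_0)$ and $(Z,U_1)$ are optimal and
\[
\cH\bigl(\law((1-t)U_0+tU_1)\bigr)\le(1-t)\cH(\sigma_0)+t\cH(\sigma_1),\qquad 0\le t\le1 .
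\]
\end{definition}

This is \cite[Definition 9.2.4]{AGS}, with an arbitrary base $\zeta$. For a lower semicontinuous energy it suffices, by approximation, to check absolutely continuous bases.

\begin{example}\label{ex}
Let $\cE(\rho)=\int V\,d\rho+\frac12\iint W(x-y)\,d\rho\,d\rho$, with $W$ even and $\nabla V,\nabla W$ Lipschitz. Then $L=\operatorname{Lip}\nabla V+\operatorname{Lip}\nabla W$ is admissible. If $D^2V\ge\lambda_V$ and $D^2W\ge\lambda_W$, one can take $\lambda=\lambda_V+\min\{\lambda_W,0\}$.

Admissible choices of $\cH$ include $\int\rho\log\rho$, $\frac1{m-1}\int\rho^m$ for $m>1$, the indicator of the constraint $\rho\le1$, and convex potential energies; see \cite[Section 9.3]{AGS}. A semiconvex $\cH$ is made convex by moving a multiple of $\int|x|^2d\rho$ from $\cE$ to $\cH$.
\end{example}

Under Assumption \ref{ass}, $\phi$ is lower semicontinuous and $\lambda$-convex along generalized geodesics. These two properties imply that it is bounded below on balls. We use the following results of \cite[Theorems 2.4.9, 2.4.15, 4.1.2 and 11.2.1]{AGS}; see also \cite{MS}. The proof of (a) given there applies to every base $\zeta$ under our definition.

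\begin{proposition}\label{prop:AGS}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(a)] For $\zeta\in\PP_2(\R^d)$ and $\tau>0$, the minimizer $\rho=J_\tau\zeta$ exists and is unique. For all $\sigma$,
\begin{equation}\label{threepoint}
\tau\cH(\rho)+\tfrac12W_2^2(\rho,\zeta)+\tfrac12W_2^2(\rho,\sigma)\le\tau\cH(\sigma)+\tfrac12W_2^2(\zeta,\sigma).
\end{equation}
\item[(b)] For $\rho,\sigma\in D(\phi)$ with $|\partial\phi|(\rho)<\infty$,
\begin{equation}\label{slope}
\phi(\rho)-\phi(\sigma)\le|\partial\phi|(\rho)\,W_2(\rho,\sigma)-\tfrac\lambda2W_2^2(\rho,\sigma).
\end{equation}
\item[(c)] For $\rho_0\in D(\phi)$, there is a unique locally absolutely continuous curve $\mu:[0,\infty)\to D(\phi)$ with $\mu(0)=\rho_0$ such that, for all $\sigma\in D(\phi)$ and almost every $t$,
\begin{equation}\label{EVI}
\frac{d}{dt}\,\tfrac12W_2^2(\mu(t),\sigma)\le\phi(\sigma)-\phi(\mu(t))-\tfrac\lambda2W_2^2(\mu(t),\sigma).
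\end{equation}
Set $g(t)=|\partial\phi|(\mu(t))$. Then $e^{\lambda t}g(t)$ is nonincreasing on $[0,\infty)$, the metric speed of $\mu$ equals $g$ almost everywhere, and $\phi(\mu(s))-\phi(\mu(t))=\int_s^tg^2$ for $s\le t$.
\end{enumerate}
\end{proposition}

The curve in (c) is what we mean by the solution of \eqref{flow}.

\section{The Accelerated Scheme: One-Step Inequalities and Numerical Stability}\label{sec:scheme}

In this section Assumption \ref{ass} holds, $L\tau\le1$, $\lambda\tau<1$, and $\beta\in[0,1]$. The value of $\beta$ may change from step to step. By Proposition \ref{prop:AGS}(a), the scheme \eqref{scheme} is well defined. We write
\begin{gather*}
\phi_n=\phi(\rho_n),\qquad a_n(\sigma)=\tfrac12W_2^2(\rho_n,\sigma),\qquad K_n=\tfrac12W_2^2(\rho_n,\rho_{n-1}),\\
R_n=\frac{\tau^2|\partial\phi|^2(\rho_n)}{2(1-\lambda\tau)},\qquad \Delta_n=\tau(\phi_n-\phi_{n+1}).
\end{gather*}

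The first lemma expresses the semiconcavity of $W_2^2$ \cite[Section 7.3]{AGS}. A related inequality for the metric extrapolation is used in \cite{GNT}.

\begin{lemma}[Extrapolation]\label{lem:extra}
For every $\sigma\in\PP_2(\R^d)$,
\[
\tfrac12W_2^2(\nu_n,\sigma)\le(1+\beta)a_n(\sigma)-\beta a_{n-1}(\sigma)+\beta(1+\beta)K_n .
\]
\end{lemma}

\begin{proof}
Choose $(X_1,X_0)$ with law $\pi_n$, and $U$ with law $\sigma$ such that $(X_1,U)$ is optimal. Then $Y=X_1+\beta(X_1-X_0)$ has law $\nu_n$, and
\[
\|Y-U\|^2=(1+\beta)\|X_1-U\|^2-\beta\|X_0-U\|^2+\beta(1+\beta)\|X_1-X_0\|^2 .
\]
Use $\|Y-U\|\ge W_2(\nu_n,\sigma)$ and $\|X_0-U\|\ge W_2(\rho_{n-1},\sigma)$.
\end{proof}

Without the term $R_{n+1}$, the next lemma was proved for potential energies in \cite{SKL}. In Hilbert spaces, refinements involving such a term are known; see \cite{TV}. We need its exact coefficient in Section \ref{sec:conv}.

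\begin{lemma}[Forward--Backward Step]\label{lem:FB}
For every $\sigma\in D(\phi)$,
\[
a_{n+1}(\sigma)+R_{n+1}+\tau\bigl(\phi_{n+1}-\phi(\sigma)\bigr)\le\frac{1-\lambda\tau}2\,W_2^2(\nu_n,\sigma).
\]
\end{lemma}

\begin{proof}
Let $\Psi=\frac12\|\cdot\|^2-\tau\cE^\#$, and let
\[
D_\Psi(U|Y)=\Psi(U)-\Psi(Y)-\langle\nabla\Psi(Y),U-Y\rangle .
\]
Since $L\tau\le1$ and $\cE^\#$ is $\lambda$-convex,
\begin{equation}\label{Bregman}
0\le D_\Psi(U|Y)\le\frac{1-\lambda\tau}2\|U-Y\|^2\qquad\text{for all }U,Y\in\HH .
\end{equation}
A standard consequence \cite[Theorem 2.1.5]{NesterovBook} is
\begin{equation}\label{coco}
D_\Psi(X|Y)\ge\frac{\|\nabla\Psi(X)-\nabla\Psi(Y)\|^2}{2(1-\lambda\tau)} .
\end{equation}

Let $Y$ have law $\nu_n$ and set $Z=\nabla\Psi(Y)=Y-\tau\nabla\cE^\#(Y)$, so that $\rho_{n+1}=J_\tau(\law Z)$. Choose $X$ with law $\rho_{n+1}$, and $U,U'$ with law $\sigma$, such that $(Z,X)$, $(Y,U)$ and $(X,U')$ are optimal. Expanding the square shows that
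\begin{equation}\label{square}
\tfrac12\|\xi-Z\|^2=\tau\cE^\#(\xi)+D_\Psi(\xi|Y)+\text{const},\qquad \xi\in\HH,
\end{equation}
with a constant independent of $\xi$. Apply \eqref{threepoint}, the bound $W_2(\law Z,\sigma)\le\|U-Z\|$, and \eqref{square} with $\xi=X$ and $\xi=U$. This gives
\begin{equation}\label{FBpre}
\tau\phi_{n+1}+D_\Psi(X|Y)+a_{n+1}(\sigma)\le\tau\phi(\sigma)+D_\Psi(U|Y)\le\tau\phi(\sigma)+\frac{1-\lambda\tau}2W_2^2(\nu_n,\sigma).
\end{equation}

The same argument with $U'$ in place of $U$ gives
\[
\tau\bigl(\phi_{n+1}-\phi(\sigma)\bigr)\le D_\Psi(U'|Y)-D_\Psi(X|Y)
=\langle\nabla\Psi(X)-\nabla\Psi(Y),U'-X\rangle+D_\Psi(U'|X).
\]
Here $\|U'-X\|=W_2(\rho_{n+1},\sigma)$, and the joint law of $(X,Y)$ can be kept fixed as $\sigma$ varies. Letting $\sigma\to\rho_{n+1}$ and using \eqref{Bregman}, we obtain
\[
\tau|\partial\phi|(\rho_{n+1})\le\|\nabla\Psi(X)-\nabla\Psi(Y)\| .
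\]
By \eqref{coco}, $D_\Psi(X|Y)\ge R_{n+1}$. Insert this into \eqref{FBpre}.
\end{proof}

\begin{lemma}[Second-Order Discrete EVI and Energy Stability]\label{lem:energy}
For every $\sigma\in D(\phi)$,
\begin{equation}\label{DEVI}
a_{n+1}(\sigma)+R_{n+1}+\tau\bigl(\phi_{n+1}-\phi(\sigma)\bigr)
\le(1-\lambda\tau)\bigl[(1+\beta)a_n(\sigma)-\beta a_{n-1}(\sigma)+\beta(1+\beta)K_n\bigr].
\end{equation}
If $\rho_0\in D(\phi)$, then for all $n\ge0$,
\begin{equation}\label{energy}
K_{n+1}+R_{n+1}\le\Delta_n+(1-\lambda\tau)\beta^2K_n .
\end{equation}
In particular, Theorem \ref{thm:decay}(1) holds.
\end{lemma}

\begin{proof}
Lemmas \ref{lem:extra} and \ref{lem:FB} give \eqref{DEVI}. The choice $\sigma=\rho_n$ gives \eqref{energy}, which implies the monotonicity of $\phi_n+K_n/\tau$. For the parameters \eqref{parameters}, we have $\kappa\tau=(1-\beta)^2\kappa(2h+Lh^2)\le1-\beta$ provided $c_0\le1$. Hence $(1+\kappa\tau)\beta^2\le1$.
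\end{proof}

\section{\texorpdfstring{$O(h+Lh^2)$}{O(h+Lh2)} Convergence via the Discrete EVI}\label{sec:conv}

Decreasing $\lambda$ preserves Assumption \ref{ass}, so in this section we take $\lambda=-\kappa\le0$. We fix $\beta\in[\frac12,1)$ and $\tau>0$ with $L\tau\le1$, and set
\begin{equation}\label{qhg}
q=\frac\beta{1-\beta}\ge1,\qquad h=\frac\tau{1-\beta}=(1+q)\tau,\qquad \gamma=\frac h{1-\beta}=\frac{h^2}\tau,\qquad t_k=kh .
\end{equation}
For the choice \eqref{parameters}, $\gamma=2h+Lh^2$. We assume that $\kappa\gamma\le\frac14$ and $|\partial\phi|(\rho_0)<\infty$.

\subsection{The Kinetic Term}

The term $\beta(1+\beta)K_n$ in \eqref{DEVI} is too large to be treated as an error. Together with $R_{n+1}$, it is bounded by an exact difference.

\begin{lemma}\label{lem:kinetic}
Let $P_n=\bigl(q+\frac\beta2\bigr)K_n+\bigl(1+q+\frac1{2\beta}\bigr)R_n$. Then
\[
\beta(1+\beta)K_n-R_{n+1}\le\bigl(q-\tfrac12\bigr)\Delta_n+P_n-P_{n+1}+3\kappa\tau q\,(K_n+K_{n+1}).
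\]
\end{lemma}

\begin{proof}
By \eqref{energy},
\begin{equation}\label{E}
K_{n+1}-\beta^2K_n+R_{n+1}-\Delta_n\le\kappa\tau K_n .
\end{equation}
By \eqref{slope} at $\rho_n$ and Young's inequality,
\[
\Delta_n\le2\sqrt{(1+\kappa\tau)R_nK_{n+1}}+\kappa\tau K_{n+1}
\le(1+q)R_n+(1+\kappa\tau)(1-\beta)K_{n+1}+\kappa\tau K_{n+1}.
\]
Hence
\begin{equation}\label{S}
\Delta_n-(1-\beta)K_{n+1}-(1+q)R_n\le2\kappa\tau K_{n+1}.
\end{equation}
Multiply \eqref{E} by $q+\frac1{2\beta}\le2q$, multiply \eqref{S} by $\frac{1+\beta}{2\beta}\le\frac32$, and add. We have the identities
\[
q(1-\beta^2)=\beta(1+\beta),\qquad \frac{1+\beta}{2\beta}(1+q)=1+q+\frac1{2\beta}.
\]
Using them, the left side of the sum is exactly
\[
\beta(1+\beta)K_n-R_{n+1}-\bigl(q-\tfrac12\bigr)\Delta_n-(P_n-P_{n+1}).\qedhere
\]
\end{proof}

\subsection{Averaging along the Exact Flow}

We double the time variable, as in the theory of nonlinear semigroups \cite{CL}, and average in the second variable. Set
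\[
A_{n,k}=\tfrac12W_2^2\bigl(\rho_n,\mu(t_k)\bigr),\qquad \psi_k=\phi(\mu(t_k)).
\]
For a sequence $(z_k)$, define
\begin{equation}\label{average}
\bar z_k=(1-\beta)\sum_{j\ge0}\beta^jz_{k+j},\qquad\text{so that}\qquad \bar z_k-\beta\bar z_{k+1}=(1-\beta)z_k .
\end{equation}
In $\bar A_{n,k}$ the average is taken over the second index. The error, the averaged error, and the quadrature error of the energy are
\[
r_n=(2A_{n,n})^{1/2},\qquad x_n=(2\bar A_{n,n})^{1/2},\qquad
\omega_n=\frac{\psi_n+\psi_{n+1}}2-\frac1h\int_{t_n}^{t_{n+1}}\phi(\mu(t))\,dt .
\]
Fix $N\ge1$, and set $T=t_N$, $G=e^{\kappa T}|\partial\phi|(\rho_0)$ and $\ell=\gamma G$. Note that
\begin{equation}\label{units}
hG=(1-\beta)\ell,\qquad h\gamma G^2=(1-\beta)\ell^2 .
\end{equation}

\begin{lemma}[Estimates on the Flow]\label{lem:flow}
The series defining $\bar A_{n,k}$ and $\bar\psi_k$ converge. For $0\le n\le N$:
\begin{enumerate}
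\item[(a)] $|x_n-r_n|\le C\ell$, and $(2\bar A_{n,n+i})^{1/2}\le x_n+C(1-\beta)\ell$ for $i=1,2$;
\item[(b)] $0\le\psi_n-\bar\psi_{n+1}\le C\gamma G^2$;
\item[(c)] $\sum_{k<n}\omega_k\le hG^2/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:AGS}(c), $g(t_n+s)\le Ge^{\kappa s}$ for $s\ge0$. Therefore
\begin{gather*}
W_2(\mu(t_n),\mu(t_{n+j}))\le jhGe^{\kappa jh},\qquad
W_2(\mu(t_{n+j}),\mu(t_{n+j+i}))\le ihGe^{\kappa(j+i)h},\\
0\le\psi_n-\psi_{n+j}\le jhG^2e^{2\kappa jh}.
\end{gather*}
Since $\kappa\gamma\le\frac14$, we have $\beta^je^{2\kappa jh}\le e^{-(1-\beta)j/2}$. Thus the series converge, and
\[
(1-\beta)\sum_{j\ge0}\beta^j(j+1)^pe^{2\kappa(j+2)h}\le C(1-\beta)^{-p},\qquad p=0,1,2 .
\]
This gives (b). It also gives (a), by the triangle inequality and Minkowski's inequality for the weights $(1-\beta)\beta^j$.

For (c), let $m_k$ be the midpoint of $[t_k,t_{k+1}]$. Integration by parts gives
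\[
h\,\omega_k=\int_0^{h/2}s\,\bigl[g^2(m_k-s)-g^2(m_k+s)\bigr]\,ds .
\]
The function $\tilde g(t)=e^{-\kappa t}g(t)$ is nonincreasing, so the bracket is at most $e^{2\kappa T}[\tilde g^2(t_k)-\tilde g^2(t_{k+1})]$. Sum over $k$.
\end{proof}

We can now define the Lyapunov functional. Let $\cV_n=I_n+P_n+Q_n$, where
\[
I_n=\bar A_{n,n}-\beta\bar A_{n-1,n+1},\qquad
Q_n=\tau\bigl(q+\tfrac12\bigr)(\phi_n-\psi_n)+\tau q\,(\psi_n-\bar\psi_{n+1}).
\]

\begin{lemma}[Averaged EVI]\label{lem:lyap}
For every $n\ge0$,
\[
\cV_{n+1}-\cV_n\le\tau\omega_n+C\kappa\tau\Bigl(\bar A_{n,n+1}+\sup_{t_n\le t\le t_{n+1}}W_2^2(\rho_n,\mu(t))+q(K_n+K_{n+1})\Bigr).
\]
\end{lemma}

\begin{proof}
Applying \eqref{average} twice to the sequence $k\mapsto A_{n,k}$, we get
\begin{equation}\label{key}
I_{n+1}-I_n=\bigl[\bar A_{n+1,n+1}-(1+\beta)\bar A_{n,n+1}+\beta\bar A_{n-1,n+1}\bigr]+(1-\beta)(A_{n,n+1}-A_{n,n}).
\end{equation}
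The first term involves three iterates and a common test measure. The second involves one iterate and one step of the exact flow.

For the first term, take $\sigma=\mu(t_{n+1+j})$ in \eqref{DEVI} and average over $j$. The bracket on the right of \eqref{DEVI} is at most $2a_n(\sigma)+2K_n$. Hence the first term in \eqref{key} is at most
\[
\tau(\bar\psi_{n+1}-\phi_{n+1})+\beta(1+\beta)K_n-R_{n+1}+2\kappa\tau(\bar A_{n,n+1}+K_n).
\]
For the second term, integrate \eqref{EVI} over $[t_n,t_{n+1}]$ with $\sigma=\rho_n$. Since $(1-\beta)h=\tau$, this term is at most
\[
\tau\phi_n-\frac\tau2(\psi_n+\psi_{n+1})+\tau\omega_n+\frac{\kappa\tau}2\sup_{t_n\le t\le t_{n+1}}W_2^2(\rho_n,\mu(t)).
\]

Add these bounds and apply Lemma \ref{lem:kinetic}. Apart from $\tau\omega_n$ and the terms containing $\kappa$, the result is
\[
P_n-P_{n+1}+\bigl(q+\tfrac12\bigr)\Delta_n+\tau(\bar\psi_{n+1}-\psi_{n+1})+\frac\tau2(\psi_{n+1}-\psi_n).
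\]
By \eqref{average}, $\bar\psi_{n+1}-\psi_{n+1}=q(\bar\psi_{n+2}-\bar\psi_{n+1})$. The last display therefore equals $P_n-P_{n+1}+Q_n-Q_{n+1}$.
\end{proof}

\subsection{The Error Estimate}

The following theorem contains Theorem \ref{thm:upper} as the case \eqref{parameters}.

\begin{theorem}\label{thm:general}
Let Assumption \ref{ass} hold with $\lambda=-\kappa\le0$. Let $\beta\in[\frac12,1)$ and $L\tau\le1$, and define $h,\gamma$ by \eqref{qhg}. If $\kappa\gamma\le c_0$ and $|\partial\phi|(\rho_0)<\infty$, then
\[
W_2\bigl(\rho_N,\mu(Nh)\bigr)\le Ce^{C\kappa Nh}\,\gamma\,|\partial\phi|(\rho_0)\qquad\text{for all }N\ge0 .
\]
\end{theorem}

\begin{proof}
For $0\le n\le N$, set
\[
y_n=\tfrac12x_n^2+qK_n,\qquad M_n=\ell^2+\max_{k\le n}y_k,\qquad
\Theta_n=\ell\sqrt{M_n}+\kappa\gamma M_n+\kappa h\sum_{k=1}^nM_k .
\]
The sequence $\Theta_n$ is nondecreasing and $\Theta_n\ge\ell^2$. By Lemma \ref{lem:flow}(a), $y_0\le C\ell^2$ and $r_n\le C\sqrt{M_n}$.

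\smallskip
\noindent\textbf{Step 1: Upper bound for $\cV_n$.}
Since $\rho_{-1}=\rho_0=\mu(0)$, we have $K_0=0$ and $I_0=(1-\beta)A_{0,0}=0$. Moreover, $P_0\le Cq\tau^2G^2$, and $Q_0\le Ch\gamma G^2$ by Lemma \ref{lem:flow}(b). Thus \eqref{units} gives $\cV_0\le C(1-\beta)\ell^2$.

For $n<N$, Lemma \ref{lem:flow}(a) shows that the expression in parentheses in Lemma \ref{lem:lyap} is at most $CM_{n+1}$. Sum that lemma, and use Lemma \ref{lem:flow}(c) and $\kappa\tau=(1-\beta)\kappa h$. We obtain
\begin{equation}\label{Vupper}
\cV_n\le C(1-\beta)\Theta_n .
\end{equation}

\smallskip
\noindent\textbf{Step 2: Lower bound for $\cV_n$.}
Clearly $P_n\ge qK_n$. Apply \eqref{slope} at $\mu(t_n)$, together with Lemma \ref{lem:flow}(b) and $\tau(q+\frac12)\le h$. This gives
\[
Q_n\ge-h\Bigl(Gr_n+\frac\kappa2r_n^2\Bigr)=-(1-\beta)\Bigl(\ell r_n+\frac{\kappa\gamma}2r_n^2\Bigr)\ge-C(1-\beta)\Theta_n .
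\]
For $n\ge1$, Lemma \ref{lem:flow}(a) also gives
\[
\bar A_{n-1,n+1}\le\tfrac12\bigl(x_{n-1}+C(1-\beta)\ell\bigr)^2\le y_{n-1}+C(1-\beta)\Theta_n .
\]
Hence
\begin{equation}\label{Vlower}
\cV_n\ge y_n-\beta y_{n-1}-C(1-\beta)\Theta_n .
\end{equation}

\smallskip
\noindent\textbf{Step 3: Conclusion.}
By \eqref{Vupper} and \eqref{Vlower},
\[
y_n\le\beta y_{n-1}+C(1-\beta)\Theta_n .
\]
Since $\Theta_n$ is nondecreasing, iteration gives $y_n\le y_0+C\Theta_n$, and then $M_n\le C\Theta_n$. Young's inequality and $h\le\gamma$ yield
\[
M_n\le C\ell^2+\bigl(\tfrac14+C\kappa\gamma\bigr)M_n+C\kappa h\sum_{k=1}^{n-1}M_k .
\]
Choose $c_0\le\frac14$ so small that the coefficient of $M_n$ on the right is at most $\frac12$. The discrete Gr\"onwall lemma gives $M_N\le C\ell^2e^{C\kappa T}$. Finally, $r_N\le C\sqrt{M_N}$.
\end{proof}

\begin{remark}[Initial Data of Finite Energy]
Suppose that $\kappa=0$ and that only $E:=\phi(\rho_0)-\inf\phi$ is finite. Then
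\[
W_2(\rho_n,\mu(nh))\le C\sqrt{\gamma E}.
\]
Indeed, put $\ell=\sqrt{\gamma E}$. Lemma \ref{lem:flow}(a) still holds, because $W_2^2(\mu(s),\mu(t))\le(t-s)(\phi(\mu(s))-\phi(\mu(t)))$. In the proof of Lemma \ref{lem:lyap}, drop $R_{n+1}$, and use the monotonicity of $\phi(\mu(t))$ and \eqref{energy}. This gives
\[
I_{n+1}-I_n\le\Delta_n+\beta(1+\beta)K_n\le(1+q)\Delta_n+q(K_n-K_{n+1}).
\]
Thus $I_n\le hE=(1-\beta)\ell^2$. Therefore $x_n^2\le\beta(x_{n-1}+C(1-\beta)\ell)^2+2(1-\beta)\ell^2$, which implies $x_n\le C\ell$.
\end{remark}

\begin{remark}[Lagrangian Version]
Let $\cE$ be $\lambda$-convex with $L$-Lipschitz gradient on a Hilbert space, and let $\cH$ be proper, convex and lower semicontinuous. Consider
\[
Y_n=X_n+\beta(X_n-X_{n-1}),\qquad X_{n+1}=\prox_{\tau\cH}\bigl(Y_n-\tau\nabla\cE(Y_n)\bigr).
\]
Proposition \ref{prop:AGS} holds in this setting, and the proofs of Section \ref{sec:scheme} apply with no couplings to choose. Theorem \ref{thm:general} therefore holds with $W_2$ replaced by the norm. In particular, for energies with a convex lift, as in \cite{CJ}, the scheme can be run in $L^2(\rho_0)$ without solving any transport problem. The estimate then controls the Lagrangian maps.
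\end{remark}

\section{Accelerated Decay to Equilibrium under \texorpdfstring{$\lambda\ge0$}{convexity}}\label{sec:decay}

Once Lemma \ref{lem:energy} is available, the classical Lyapunov functionals of \cite{Nesterov,BT} can be written in terms of distances alone. Let $\rho_*$ minimize $\phi$, and write $a_n=a_n(\rho_*)$ and $e_n=\phi_n-\phi(\rho_*)$. For $s\ge1$, set
\[
B_n(s)=s\,a_n-(s-1)a_{n-1}+s(s-1)K_n .
\]
The triangle inequality gives $K_n\ge(\sqrt{a_n}-\sqrt{a_{n-1}})^2$. Hence
\begin{equation}\label{Bpos}
B_n(s)\ge\bigl(s\sqrt{a_n}-(s-1)\sqrt{a_{n-1}}\bigr)^2\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:decay}(2)]
Take $\lambda=0$ and $s_n=(n+1)/2$, so that $\beta=(s_n-1)/s_{n+1}$ at step $n\ge1$. Multiply \eqref{DEVI}, with $\sigma=\rho_*$, by $s_{n+1}$. Multiply \eqref{energy} by $s_{n+1}(s_{n+1}-1)$. Add the two inequalities and drop the terms $R_{n+1}$. The coefficient of $K_n$ is $s_{n+1}\beta+s_{n+1}^2\beta^2=s_n(s_n-1)$, so
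\[
B_{n+1}(s_{n+1})+\tau s_{n+1}^2e_{n+1}\le B_n(s_n)+\tau s_{n+1}(s_{n+1}-1)e_n\le B_n(s_n)+\tau s_n^2e_n .
\]
At $n=0$, \eqref{DEVI} gives $B_1(s_1)+\tau s_1^2e_1=a_1+\tau e_1\le a_0$. By \eqref{Bpos}, $e_n\le a_0/(\tau s_n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}(3)]
Let $\theta=\sqrt{\lambda\tau}$. Then
\[
(1-\theta^2)(1+\beta)=2(1-\theta),\qquad (1-\theta^2)\beta=(1-\theta)^2,\qquad \theta+\beta\le1 .
\]
Add $\theta$ times \eqref{DEVI}, with $\sigma=\rho_*$, to $1-\theta$ times \eqref{energy}. This gives
\begin{multline*}
\tau e_{n+1}+\theta a_{n+1}+(1-\theta)K_{n+1}\\
\le(1-\theta)\bigl[\tau e_n+2\theta a_n-\theta(1-\theta)a_{n-1}+(1-\theta)(\theta+\beta)K_n\bigr].
\end{multline*}
Subtract $\theta(1-\theta)a_n$ from both sides. The quantity $\mathcal L_n=\tau e_n+\theta^2B_n(1/\theta)$ then satisfies $\mathcal L_{n+1}\le(1-\theta)\mathcal L_n$. Since $\mathcal L_0=\tau(e_0+\lambda a_0)$, the claim follows from \eqref{Bpos}.
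\end{proof}

\section{Lower Bounds for Arbitrary Schemes}\label{sec:lower}

\subsection{Reduction to Euclidean Space}

Let $F:\R^d\to\R$ be convex with $\Lambda$-Lipschitz gradient, and let $m_\rho$ be the mean of $\rho$. The energy $\rho\mapsto F(m_\rho)$ has a convex lift with $\Lambda$-Lipschitz gradient. It can therefore serve as $\cH$, or as $\cE$ if $\Lambda\le L$. Its Wasserstein gradient at $\nu$ is the constant vector $\nabla F(m_\nu)$.

The quantity $W_2^2(\rho,\nu)$ is the sum of $|m_\rho-m_\nu|^2$ and the squared distance between the centered measures. Hence the JKO step translates $\nu$ so that its mean becomes $\prox_{\tau F}(m_\nu)$. By \eqref{EVI}, the flow from $\delta_0$ is $\delta_{x(t)}$, where
\begin{equation}\label{ODE}
\dot x=-\nabla F(x),\qquad x(0)=0 .
\end{equation}
The initial slope is $|\nabla F(0)|$, and $W_2(\hat\rho,\delta_{x(T)})\ge|m_{\hat\rho}-x(T)|$.

It is thus enough to bound from below the error of algorithms for \eqref{ODE}. Replacing $F$ by $\frac14G^2T\,F\bigl(\frac{2}{GT}\,\cdot\bigr)$ reduces the problem to $T=1$ and $G=2$, with $LT$ in place of $L$.

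\subsection{A Hard Energy}

One coordinate $s$ will act as a clock, which passes through $M$ windows. In each window the flow moves a little in $k$ hidden directions. The total hidden displacement is of order $1/M$, and each query uncovers at most one direction.

Fix integers $M,k,D\ge1$ and set
\[
w=\frac1{8M},\qquad \epsilon=\frac{w^2}{2k},\qquad \alpha=\sqrt{8kw},\qquad \eta_0=\frac\epsilon{4\alpha^2}=\frac w{64k^2}=\frac1{512k^2M}.
\]
Let $\R^d=\R\times(\R^D)^{Mk}$, and denote the first coordinate by $s$. For $1\le j\le M$ and $1\le i\le k$, choose a unit vector $u_{j,i}$ in the block of index $(j,i)$, and write $y_{j,i}=\langle u_{j,i},x\rangle$. With $s_j=4jw\le\frac12$, define the \emph{pieces}
\[
p_{j,i}(x)=w^2-i\epsilon-\tfrac12(s-s_j)^2-\alpha y_{j,i}.
\]
For a set $S$ of indices, let
\[
f_S(x)=\tfrac12(s-2)^2+\max\Bigl\{0,\ \max_{(j,i)\in S}p_{j,i}(x)\Bigr\}.
\]
This function is nonnegative. It is convex because $\frac12(s-2)^2+p_{j,i}$ is affine. We call a piece \emph{active} at a point if it attains the outer maximum there.

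Let $f$ be $f_S$ with all indices included, and let $F$ be its Moreau envelope,
\[
F(x)=\min_{x'}\Bigl\{f(x')+\frac{|x-x'|^2}{2\eta_0}\Bigr\}.
\]
Then $F$ is convex and $\nabla F$ is Lipschitz with constant $1/\eta_0=512k^2M$. Near the origin all pieces are negative, so $|\nabla F(0)|\le|\nabla f(0)|=2$.

\begin{lemma}[The Flow Moves in Every Hidden Direction]\label{lem:moves}
The solution of \eqref{ODE} satisfies $\alpha\,y_{j,i}(1)\ge w^2/8$ for all $(j,i)$.
\end{lemma}

\begin{proof}
By convexity, $|\dot x|\le|\dot x(0)|\le2$. Let $x'=\prox_{\eta_0f}(x)=x+\eta_0\dot x$, so that $-\dot x\in\partial f(x')$. At each time there are nonnegative weights $\theta_0,\theta_{j,i}$ with sum one such that
\[
\dot y_{j,i}=\alpha\theta_{j,i},\qquad \dot s=2-\theta_0s'-\sum_{j,i}\theta_{j,i}s_j .
\]
Here $\theta_{j,i}>0$ only if $p_{j,i}$ is active at $x'$, and $\theta_0>0$ only if all pieces are nonpositive at $x'$.

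Each $y_{j,i}$ is nondecreasing, and $0\le y_{j,i}\le y'_{j,i}\le y_{j,i}+\eta_0\alpha$. An active piece is nonnegative. Therefore $\theta_{j,i}>0$ implies $|s'-s_j|\le\sqrt2\,w$ and $\alpha y_{j,i}\le w^2$. In particular,
\begin{equation}\label{cap}
\alpha y_{j,i}(t)\le w^2\qquad\text{for all }t .
\end{equation}

As long as $s\le\frac34$, we have $s'\le1$ and hence $1\le\dot s\le2$. So, for each $j$, there is a time interval in $[0,1]$ of length at least $w/4$ on which $|s-s_j|\le w/4$. On this interval $|s'-s_j|\le w/2$.

Suppose that $\alpha y_{j,i}(1)<w^2/8$. Then on this interval
\[
p_{j,i}(x')\ge\frac{w^2}2-\frac{w^2}8-\frac{w^2}8-\frac\epsilon4>0 .
\]
Thus $\theta_0=0$, and only pieces with first index $j$ are active. Consequently $\sum_{i'}\alpha\dot y_{j,i'}=\alpha^2$ there, and
\[
\sum_{i'=1}^k\alpha y_{j,i'}(1)\ge\frac{\alpha^2w}4=2kw^2 .
\]
This contradicts \eqref{cap}.
\end{proof}

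An \emph{$\eta$-call} at $x$ returns the point $x'=\prox_{\eta f}(x)$ and the value $f(x')$. An $\eta_0$-call determines $F(x)$ and $\nabla F(x)$. An $(\eta_0+\tau)$-call determines
\[
\prox_{\tau F}(x)=x+\frac\tau{\tau+\eta_0}(x'-x)
\]
and the value of $F$ at this point. We say that a call is \emph{allowed} if $\eta=\eta_0$ or if $k=1$. A set $S$ of indices is \emph{initial} if $(j,i)\in S$ implies $(j,i')\in S$ for all $i'<i$.

\begin{lemma}[One Direction per Call]\label{lem:one}
Let $S$ be initial, and consider an allowed $\eta$-call at $x$. There is an initial set $S^+\supset S$, with at most one additional element, that depends only on $S$, $x$, $\eta$ and the vectors $u_{j,i}$ with $(j,i)\in S$, and has the following property. If
\begin{equation}\label{small}
\alpha|\langle u_{j,i},x\rangle|\le\epsilon/8\qquad\text{for all }(j,i)\notin S,
\end{equation}
then the call has the same answer for $f$ as for $f_{S^+}$.
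\end{lemma}

\begin{proof}
Let $\hat x=\prox_{\eta f_S}(x)$, and let $s_j$ be a center nearest to its first coordinate, with ties broken by the smaller index. Form $S^+$ by adding the first index $(j,i)$ that is missing from $S$, if there is one. Let $x^+=\prox_{\eta f_{S^+}}(x)$ and assume \eqref{small}.

The coordinates of $x^+$ along directions outside $S^+$ equal those of $x$. Along the added direction,
\[
y_{j,i}\le y^+_{j,i}\le y_{j,i}+\eta\alpha .
\]
If the added piece is active at $x^+$, it is nonnegative there, so $|s^+-s_j|\le\sqrt2\,w$. If it is not active, or if no piece was added, then $f_{S^+}=f_S$ near $x^+$, and convexity gives $x^+=\hat x$. In either case $|s^+-s_{j'}|\ge2w$ for every $j'\ne j$. By \eqref{small}, all pieces outside $S^+$ with first index $j'\neq j$ are negative at $x^+$.

Any remaining piece outside $S^+$ has an index $(j,i')$ with $i'>i$. This is possible only if $k>1$, in which case $\eta=\eta_0$. Then
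\[
p_{j,i'}(x^+)-p_{j,i}(x^+)\le-\epsilon+\frac\epsilon8+\frac\epsilon8+\eta_0\alpha^2<0 .
\]
Thus $f=f_{S^+}$ near $x^+$. By convexity, $x^+=\prox_{\eta f}(x)$.
\end{proof}

\begin{proposition}\label{prop:hard}
Suppose that $Mk\ge2n$. If $D=n+2$, then for every deterministic algorithm with $n$ allowed calls there are vectors $u_{j,i}$ for which its output $\hat x$ satisfies $|\hat x-x(1)|\ge c/M$.

For randomized algorithms whose calls lie in a ball of radius $r$ about the origin, the same bound holds in expectation if $D$ is large enough in terms of $n,M,k,r$.
\end{proposition}

\begin{proof}
Consider the following simulated run. Start with $S=\emptyset$. At each call, replace $S$ by the set $S^+$ of Lemma \ref{lem:one}, and answer with the function $f_{S^+}$. The run uses only the vectors indexed by the current set $S$, and at the end $|S|\le n$.

Call the run \emph{good} if \eqref{small} holds at every call, with the set $S$ before that call, and also for the output $\hat x$, with the final set $S$. By Lemma \ref{lem:one} and induction, a good run coincides with the true run for $f$. At least $Mk/2$ indices lie outside the final set, and $\epsilon\le w^2/2$. Lemma \ref{lem:moves} therefore gives
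\[
|\hat x-x(1)|^2\ge\frac{Mk}2\Bigl(\frac{w^2}{16\alpha}\Bigr)^2=\frac{Mw^3}{4096}\ge\frac{c^2}{M^2}.
\]

For a deterministic algorithm, choose each $u_{j,i}$ when its index enters $S$, orthogonal to all calls made so far, including the current one. At the end, choose the remaining vectors orthogonal to all calls and to $\hat x$. This is possible when $D=n+2$, and it makes the run good.

For a randomized algorithm, first project the output onto the ball of radius $2$, which contains $x(1)$. Choose the $u_{j,i}$ independently and uniformly on the unit spheres of their blocks. Given the random seed and the history of the simulated run, the vectors outside $S$ remain independent and uniform. By Chebyshev's inequality, the run fails to be good with probability at most
\[
(n+1)\,Mk\,\frac{64\alpha^2\max\{r,2\}^2}{\epsilon^2D}.
\]
This is at most $\frac12$ for large $D$. The expected error, averaged over the vectors, is then at least $c/(2M)$. Hence the same is true for some fixed choice of the vectors.
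\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume that $T=1$ and $G=2$. It suffices to prove the two bounds $c/n$ and $c\min\{1,L/n^2\}$.

For the first, take $k=1$, $M=2n$, $\cE=0$ and $\cH(\rho)=F(m_\rho)$. Each query is answered by one allowed call, so Proposition \ref{prop:hard} gives the bound $c/n$.

For the second, assume that $L>0$ and set $M=\lceil8192n^2/L\rceil$. If $M>2n$, then $L/n^2<4096/n$, and the first bound suffices. Otherwise set $k=\lceil2n/M\rceil\le4n/M$. Then
\[
Mk\ge2n,\qquad 512k^2M\le\frac{8192n^2}M\le L .
\]
Take $\cE(\rho)=F(m_\rho)$ and $\cH=0$. Each query is answered by one $\eta_0$-call. Proposition \ref{prop:hard} bounds the error from below by a constant multiple of $1/M$, and hence of $\min\{1,L/n^2\}$.
\end{proof}

In the example that gives $c/n$, the energy has a convex, differentiable lift that is bounded below, as required in the first-order theorem of \cite{CJ}. The bound is unchanged if the algorithm may also query values and gradients of $\cH$, since these are $\eta_0$-calls.

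\subsection{The First-Order Barrier in the Plane}

For deterministic algorithms, neither high dimension nor stiffness is needed for the bound $c/n$. The proof is the classical argument with bump functions, as in \cite{Kacewicz}.

\begin{proposition}\label{prop:plane}
Let $d=2$ and $\rho_0=\delta_0$. Consider a deterministic algorithm with $n$ queries, each returning the value, the gradient and a JKO step of the full energy. There is an energy whose lift is smooth, with Hessian between $\frac12$ and $\frac32$, and with $|\partial\phi|(\rho_0)=2$, for which $W_2(\hat\rho,\mu(1))\ge c/n$.
\end{proposition}

\begin{proof}
Write $x=(s,y)$, and run the algorithm on $\phi^0(\rho)=\frac12\int|x-(2,0)|^2d\rho$. Record the means of the queried measures and of their JKO steps. Let $M=8n$. Among the $4n$ intervals $(\frac{j-1}M,\frac jM)\subset(0,\frac12)$, at least $2n$ contain no first coordinate of a recorded mean. Let $J$ be the set of their indices.

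Fix a nonzero $\chi\in C_c^\infty((0,1);[0,1])$, and $\vartheta\in C_c^\infty(\R)$ with $\vartheta(r)=r$ on $[-1,1]$. Define
\[
Z(s)=\sum_{j\in J}\chi(Ms-j+1),\qquad b(s,y)=\epsilon_0M^{-2}Z(s)\,\vartheta(My),\qquad \phi^\pm(\rho)=\phi^0(\rho)\pm b(m_\rho).
\]
For a small universal $\epsilon_0\le\frac12$, we have $|\nabla b|\le\frac12$ and $|D^2b|\le\frac12$. So $\phi^\pm$ have the stated properties. The JKO problem separates into a problem for the centered measure and a strongly convex problem for the mean. Since $b$ vanishes near all recorded means, the algorithm receives the same answers for $\phi^0$, $\phi^+$ and $\phi^-$.

The flow of $\phi^\pm$ is $\delta_{x^\pm(t)}$, where $\dot x^\pm=(2,0)-x^\pm\mp\nabla b(x^\pm)$. In the strip $|y|\le1/M$, its second component solves $\dot y^\pm=-y^\pm\mp\epsilon_0M^{-1}Z(s^\pm)$. Hence $|y^\pm|\le\epsilon_0/M$ for all time. Also $1\le\dot s^\pm\le\frac52$ while $0\le s^\pm\le\frac12$. It follows that
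\[
\mp y^\pm(1)=\frac{\epsilon_0}M\int_0^1e^{t-1}Z(s^\pm(t))\,dt\ge\frac{2\epsilon_0}{5eM}\int_0^{1/2}Z(s)\,ds\ge\frac cn .
\]
The two flows therefore end at distance at least $2c/n$, while the algorithm gives the same output for both.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BT} A. Beck and M. Teboulle, A fast iterative shrinkage-thresholding algorithm for linear inverse problems, \emph{SIAM J. Imaging Sci.} 2 (2009).

\bibitem{CD} R. Carmona and F. Delarue, \emph{Probabilistic Theory of Mean Field Games with Applications I}, Springer, 2018.

\bibitem{CCT} J. A. Carrillo, Y.-P. Choi and O. Tse, Convergence to equilibrium in Wasserstein distance for damped Euler equations with interaction forces, \emph{Comm. Math. Phys.} 365 (2019).

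\bibitem{CLTW} S. Chen, Q. Li, O. Tse and S. J. Wright, Accelerating optimization over the space of probability measures, \emph{J. Mach. Learn. Res.} 26 (2025).

\bibitem{CJ} R. Chu and M. Jacobs, Guaranteeing higher order convergence rates for accelerated Wasserstein gradient flow schemes, arXiv:2511.10884 (2025).

\bibitem{CL} M. G. Crandall and T. M. Liggett, Generation of semi-groups of nonlinear transformations on general Banach spaces, \emph{Amer. J. Math.} 93 (1971).

\bibitem{DF} E. C. Du Fort and S. P. Frankel, Stability conditions in the numerical treatment of parabolic differential equations, \emph{Math. Tables Aids Comput.} 7 (1953).

\bibitem{EVVZ} A. Eftekhari, B. Vandereycken, G. Vilmart and K. C. Zygalakis, Explicit stabilised gradient descent for faster strongly convex optimisation, \emph{BIT Numer. Math.} 61 (2021).

\bibitem{GNT} T. O. Gallou\"et, A. Natale and G. Todeschi, From geodesic extrapolation to a variational BDF2 scheme for Wasserstein gradient flows, \emph{Math. Comp.} 93 (2024); arXiv:2209.14622.

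\bibitem{GT} W. Gangbo and A. Tudorascu, On differentiability in the Wasserstein space and well-posedness for Hamilton--Jacobi equations, \emph{J. Math. Pures Appl.} 125 (2019).

\bibitem{GN} C. Guzm\'an and A. Nemirovski, On lower complexity bounds for large-scale smooth convex optimization, \emph{J. Complexity} 31 (2015).

\bibitem{HEG} S. Han, S. Esedo\=glu and K. Garikipati, High order schemes for gradient flow with respect to a metric, \emph{J. Comput. Phys.} 494 (2023).

\bibitem{HM} S. Heinrich and B. Milla, The randomized complexity of initial value problems, \emph{J. Complexity} 24 (2008).

\bibitem{HS} P. J. van der Houwen and B. P. Sommeijer, On the internal stability of explicit, $m$-stage Runge--Kutta methods for large $m$-values, \emph{Z. Angew. Math. Mech.} 60 (1980).

\bibitem{JKO} R. Jordan, D. Kinderlehrer and F. Otto, The variational formulation of the Fokker--Planck equation, \emph{SIAM J. Math. Anal.} 29 (1998).

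\bibitem{Kacewicz} B. Kacewicz, How to increase the order to get minimal-error algorithms for systems of ODE, \emph{Numer. Math.} 45 (1984).

\bibitem{KS} N. B. Kovachki and A. M. Stuart, Continuous time analysis of momentum methods, \emph{J. Mach. Learn. Res.} 22 (2021).

\bibitem{LT} G. Legendre and G. Turinici, Second-order in time schemes for gradient flows in Wasserstein and geodesic metric spaces, \emph{C. R. Math.} 355 (2017).

\bibitem{MP} D. Matthes and S. Plazotta, A variational formulation of the BDF2 method for metric gradient flows, \emph{ESAIM Math. Model. Numer. Anal.} 53 (2019); arXiv:1711.02935.

\bibitem{MS} M. Muratori and G. Savar\'e, Gradient flows and evolution variational inequalities in metric spaces. I: Structural properties, \emph{J. Funct. Anal.} 278 (2020).

\bibitem{NY} A. S. Nemirovski and D. B. Yudin, \emph{Problem Complexity and Method Efficiency in Optimization}, Wiley, 1983.

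\bibitem{Nesterov} Y. Nesterov, A method of solving a convex programming problem with convergence rate $O(1/k^2)$, \emph{Soviet Math. Dokl.} 27 (1983).

\bibitem{NesterovBook} Y. Nesterov, \emph{Introductory Lectures on Convex Optimization}, Kluwer, 2004.

\bibitem{NSV} R. H. Nochetto, G. Savar\'e and C. Verdi, A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations, \emph{Comm. Pure Appl. Math.} 53 (2000).

\bibitem{Rulla} J. Rulla, Error analysis for implicit approximations to solutions to Cauchy problems, \emph{SIAM J. Numer. Anal.} 33 (1996).

\bibitem{SKL} A. Salim, A. Korba and G. Luise, The Wasserstein proximal gradient algorithm, \emph{Adv. Neural Inf. Process. Syst.} 33 (2020).

\bibitem{SRBA} D. Scieur, V. Roulet, F. Bach and A. d'Aspremont, Integration methods and optimization algorithms, \emph{Adv. Neural Inf. Process. Syst.} 30 (2017).

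\bibitem{TM} A. Taghvaei and P. Mehta, Accelerated flow for probability distributions, \emph{Proc. Int. Conf. Mach. Learn.} (2019).

\bibitem{Tanaka} K. Tanaka, Accelerated gradient descent method for functionals of probability measures by new convexity and smoothness based on transport maps, preprint (2023).

\bibitem{TV} M. Teboulle and Y. Vaisbourd, An elementary approach to tight worst case complexity analysis of gradient based methods, \emph{Math. Program.} 201 (2023).

\bibitem{WL} Y. Wang and W. Li, Accelerated information gradient flow, \emph{J. Sci. Comput.} 90 (2022).

\bibitem{Wibisono} A. Wibisono, Sampling as optimization in the space of measures: the Langevin dynamics as a composite optimization problem, \emph{Proc. Conf. Learn. Theory} (2018).

\bibitem{WS} B. Woodworth and N. Srebro, Tight complexity bounds for optimizing composite objectives, \emph{Adv. Neural Inf. Process. Syst.} 29 (2016).

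\end{thebibliography}

\end{document}
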